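\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\mech}{\mathcal{M}}

\title{Pricing Data for an Agent with Endogenous Information:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A data broker sells information to an agent who is privately informed of its value and
who can supplement her purchase with costly experiments. \citet{li2021} proved that, for
linear valuations and regular type distributions, a single price for full information
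earns at least half of the optimal revenue. We give a short proof that does not solve for
the optimal mechanism. We show that no mechanism earns more than one particular type is
willing to pay for full information, and that this type lies at or below the median.
Her willingness to pay is therefore a price that works. The proof needs no assumption on
sequential learning, and it gives the exact worst-case ratio for every regular
distribution.
\end{abstract}

\section{Introduction}

A buyer of data usually has other ways to learn. An investor can do her own research,
and a firm can survey its own customers. A data broker therefore competes with his
client, and he may profit from selling her partial information that replaces the
research she would otherwise do. The best menu of such products can be large, so it is
natural to ask how much the broker loses by selling only his complete data set at one
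price.

In this paper, we revisit the answer given by \citet[Theorem~2]{li2021}: with linear
valuations and a regular type distribution, the broker loses at most half of the
revenue, whatever the prior and the cost of information. Li's proof has two stages. The
first characterizes the optimal mechanism, using an envelope formula, virtual values,
and a construction in which the broker runs the agent's experiments for her. The second
replaces the type distribution, and then the outside option, by worst cases, and computes
the optimal revenue of the resulting instance.

Our proof uses neither stage. Let $w(\theta)$ be the amount that type $\theta$ is willing
to pay for full information. Let $r=\max_\theta \theta(1-F(\theta))$ be the monopoly
revenue of the type distribution $F$. The idea is to regard the number $r$ as a type.
The proof then consists of two facts.
\begin{enumerate}
\item No mechanism earns more than $w(r)$. This follows by summing the incentive
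constraints of the types above $r$ and using the participation constraint of type $r$.
\item If $F$ is regular, then at least half of the types lie above $r$. This is a known
fact with a three-line proof.
\end{enumerate}
All types above $r$ accept the price $w(r)$, so this price earns at least half of the
optimum. The complete argument is the change of variables in Section~\ref{sec:opt} and
the three short proofs that open the appendix.

The argument also gives more than the original statement. The price is explicit, and
Li's assumption on sequential learning is not needed. The guarantee is $1-F(r)$, which
we show to be the exact worst case for each regular $F$. It equals $3/4$ for types
uniform on $[0,\bar\theta]$, and it exceeds $0.69$ under a monotone hazard rate.

\subsection{Related Work}

The closest work is \citet{li2021}, to whom the model and the factor of one half are
due. We know of no other proof of that result. Li's characterization of the optimal
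mechanism has its own interest, and we neither use it nor reprove it. A second line of
work on selling information takes the buyer's knowledge as exogenous.
\citet{bbs2018} study optimal menus for a buyer with a private belief, and
\citet{bcvz2022} study how well complete information approximates them.
\citet{ksy2026} characterize when a posted price is exactly optimal if both beliefs and
payoffs are private. They measure payoffs as losses relative to full information, as we
do below.

The agent's own experiments give her an outside option that depends on her type.
Screening with such options is studied by \citet{jullien2000} and, through extreme
points, by \citet{augias2025}. \citet{gill2021} show that a posted price for an item is
optimal when the outside option is concave in the buyer's value. In the present model
the outside option is convex, and posted prices can be strictly suboptimal.

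Our tools come from the theory of selling one item. The summation in
Lemma~\ref{lem:bound} adapts the classical argument that lotteries do not help a
monopolist facing one buyer \citep{myerson1981,riley1983}. Lemma~\ref{lem:median}, which
compares the monopoly revenue with the median, is known; see \citet{greenwald2017} and
\citet[Lemma~2.1]{guruganesh2022}. Our contribution is the bound $w(r)$ on the optimal
revenue, which reduces Li's theorem to that comparison.

\section{Model}\label{sec:model}

We use the model of \citet{li2021} with linear valuations. A state $\omega\in\Omega$ is
drawn from a common prior $D$. Independently, the agent draws a private type
$\theta\in\Theta=[\underline\theta,\bar\theta]\subseteq\mathbb{R}_+$ from a distribution
$F$ with a continuous positive density $f$. We write $q(\theta)=1-F(\theta)$.

An agent of type $\theta$ who ends with belief $\mu$ receives the reward
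$\theta\cdot v(\mu)$. The function $v$ is convex, which as in \citet{li2021} means that
information never lowers its expectation. Writing $\delta_\omega$ for the point mass at
$\omega$, let $\bar v=\E_{\omega\sim D}[v(\delta_\omega)]$ be the expected value of $v$
under full information. Both $\bar v$ and $v(D)$ are finite.

The broker offers a menu of experiments with prices. The agent buys one entry or opts
out, and updates her belief to some $\mu$. She then runs an experiment $\hat\sigma$ from
a set $\hat\Sigma$ at cost $C(\hat\sigma,\mu)\ge0$. The set $\hat\Sigma$ contains the
uninformative experiment, which is free. Her value at belief $\mu$ is thus
\[
V(\mu,\theta)=\max_{\hat\sigma\in\hat\Sigma}\
\theta\cdot\E_{\hat\mu\sim\hat\sigma|\mu}[v(\hat\mu)]-C(\hat\sigma,\mu),
\]
where $\hat\sigma|\mu$ is the distribution of posteriors that $\hat\sigma$ induces from
$\mu$. A mechanism $\mech=(\pi,p)$ assigns an experiment $\pi(\theta)$ and a price
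$p(\theta)$ to each type.

\begin{definition}\label{def:feasible}
A mechanism is \emph{incentive compatible and individually rational} if, for all
$\theta,\theta'\in\Theta$,
\[
\E_{\mu\sim\pi(\theta)|D}[V(\mu,\theta)]-p(\theta)\ \ge\
\max\Big\{\E_{\mu\sim\pi(\theta')|D}[V(\mu,\theta)]-p(\theta'),\ V(D,\theta)\Big\}.
\]
\end{definition}

Let $\OPT$ be the supremum of $\Rev(\mech)=\E[p(\theta)]$ over these mechanisms. Let
$\PP$ be the supremum over those that post one price for full information. In keeping
with the weak inequality above, an indifferent agent buys.

\begin{definition}
The distribution $F$ is \emph{regular} if the virtual value
$\phi(\theta)=\theta-q(\theta)/f(\theta)$ is nondecreasing.
\end{definition}

\citet{li2021} further assumes that informative experiments have positive cost and that
learning is \emph{sequential learning proof}: any adaptive succession of two experiments
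from $\hat\Sigma$ is itself in $\hat\Sigma$, and costs no more than the expected total
cost of its stages. We impose neither condition, so our setting contains Li's.

\section{Optimal Revenue}\label{sec:opt}

In this section, we bound the revenue of an arbitrary mechanism. Regularity plays no
role here.

A \emph{plan} of the agent is a menu entry (or opting out), together with an experiment
to run after each signal. Let $\hat\mu$ be her final belief. We describe a plan by two
numbers:
\begin{itemize}
\item its \emph{spending} $s$, the price plus the expected cost of her own experiment;
\item its \emph{loss} $\ell=\bar v-\E[v(\hat\mu)]$, which is nonnegative by convexity.
\end{itemize}
Neither number depends on which type follows the plan. The plan gives type $\theta$ the
utility $\theta\bar v-(s+\theta\ell)$, so she minimizes $s+\theta\ell$. For the plans
that opt out, the minimum is
\[
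w(\theta)\ \triangleq\ \theta\bar v-V(D,\theta).
\]
As a minimum of nonnegative nondecreasing functions, $w$ is nonnegative and
nondecreasing. Buying full information at price $p$ is a plan with $s=p$ and $\ell=0$,
and further experiments cannot improve it. Hence type $\theta$ accepts a posted price
$p$ exactly when $p\le w(\theta)$.

Now fix a mechanism satisfying Definition~\ref{def:feasible}. Let
$(s(\theta),\ell(\theta))$ describe an optimal plan of type $\theta$ that starts with
her assigned entry.\footnote{Like Li, we take optimal plans to exist. If they do not,
use a limit point of the pairs $(s,\ell)$ along an optimizing sequence. These pairs are
bounded because $0\le\ell\le\bar v-v(D)$, and the inequalities below pass to the limit.}
Then $p(\theta)\le s(\theta)$, because costs are nonnegative. Each type can copy the
entire plan of another type, and she can opt out. Therefore, for all
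$\theta,\theta'\in\Theta$,
\begin{align}
s(\theta)+\theta\,\ell(\theta)&\le s(\theta')+\theta\,\ell(\theta'),\tag{IC}\label{eq:ic}\\
s(\theta)+\theta\,\ell(\theta)&\le w(\theta).\tag{IR}\label{eq:ir}
\end{align}
Finally, define the monopoly revenue
\[
r\ \triangleq\ \max_{\theta\in\Theta}\ \theta\,q(\theta).
\]
Since $\underline\theta=\underline\theta\,q(\underline\theta)\le r\le\bar\theta$, the
number $r$ is itself a type.

\begin{lemma}\label{lem:bound}
Every incentive compatible and individually rational mechanism $\mech$ satisfies
$\Rev(\mech)\le w(r)$.
\end{lemma}

The proof is in Appendix~\ref{apx:opt}. Intuitively, take the plan of type $r$ as a
baseline. Lower types spend at most $s(r)$. Higher types spend more only in order to
reduce their loss, and there are at most $\ell(r)$ units of loss to remove. Each unit is
an ordinary good worth $\theta$ to the agent, so it yields expected revenue at most $r$.
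The total is $s(r)+r\,\ell(r)$, which is exactly the quantity that the participation
constraint of type $r$ bounds.

\section{Pricing for Full Information}\label{sec:pricing}

The upper bound in Lemma~\ref{lem:bound} is also a price that the broker can post.
Doing so gives the main theorem, which contains Theorem~2 of \citet{li2021}.

\begin{theorem}\label{thm:main}
Fix any prior $D$, set of experiments $\hat\Sigma$ and cost function $C$. Posting the
price $w(r)$ for full information earns at least $q(r)\cdot\OPT$. If $F$ is regular,
this price earns at least $\frac12\OPT$.
\end{theorem}

The proof is in Appendix~\ref{apx:pricing}. The price is at least the whole optimal
revenue, so the broker falls short only because some types decline it. Those types lie
below $r$, and under regularity they have probability at most one half.

In the remainder of this section, we ask whether the factor $q(r)$ can be improved. The
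next result is not needed for Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:tight}
For every regular $F$, the infimum of $\PP/\OPT$ over all $(\Omega,D,v,\hat\Sigma,C)$
with $\OPT>0$ equals $q(r)$. This remains true under the additional assumptions of
\citet{li2021}. The infimum of $q(r)$ over regular distributions is $1/2$.
\end{proposition}

The proof is in Appendix~\ref{apx:tight}. \citet{li2021} already notes that the last
estimate in his proof is tight in a limiting case. Proposition~\ref{prop:tight}
identifies the worst case for each distribution separately.

\section{Applications}

In this section, we evaluate the price and its guarantee in two standard cases.

\medskip\noindent
\textbf{Uniform types.}
If $F$ is uniform on $[0,\bar\theta]$, then $r=\bar\theta/4$, and the price
$w(\bar\theta/4)$ earns at least $3/4$ of the optimum. This covers both numerical
examples of \citet{li2021}, for all priors and cost parameters. In his error
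minimization example, $\bar\theta=1$, the state is Gaussian with variance $\eta^2$, the
value $v$ is minus the variance, and each signal with unit Gaussian noise costs $c$.
After $k$ signals the posterior variance is $\eta^2/(1+k\eta^2)$, so the price is
\[
w(1/4)=\min_{k=0,1,2,\dots}\ \Big\{kc+\frac{\eta^2}{4(1+k\eta^2)}\Big\}.
\]

\medskip\noindent
\textbf{Monotone hazard rate.}
Suppose that $f/q$ is nondecreasing, and set $q=1$ on $[0,\underline\theta]$. Then
$\log q$ is concave on $[0,\bar\theta)$ and vanishes at $0$. Write $r=q^*\theta^*$,
where $\theta^*$ maximizes $\theta q(\theta)$ and $q^*=q(\theta^*)$. Concavity gives
$\log q(r)\ge q^*\log q^*\ge-1/e$. The price $w(r)$ therefore earns at least the
fraction $e^{-1/e}>0.69$ of the optimum.

\appendix

\section{Optimal Revenue}\label{apx:opt}

\begin{proof}[Proof of Lemma~\ref{lem:bound}]
For types $\theta'<\theta$, applying \eqref{eq:ic} in both directions gives
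\[
\theta'\big(\ell(\theta')-\ell(\theta)\big)\ \le\ s(\theta)-s(\theta')\ \le\
\theta\big(\ell(\theta')-\ell(\theta)\big).
\]
Comparing the outer terms shows that $\ell(\theta')\ge\ell(\theta)$, and so $s$ is
nondecreasing. Multiplying the second inequality by $q(\theta)$ and using
$\theta q(\theta)\le r$, we obtain
\[
q(\theta)\big(s(\theta)-s(\theta')\big)\ \le\ r\big(\ell(\theta')-\ell(\theta)\big).
\]
Sum this over consecutive points of a partition of $[r,\bar\theta]$. The right side
telescopes to $r(\ell(r)-\ell(\bar\theta))\le r\,\ell(r)$. Since $q$ is continuous and
$s$ is monotone, the left side tends to the Riemann--Stieltjes integral
$\int_r^{\bar\theta}q\dd s$ as the mesh goes to zero. Hence
\[
\Rev(\mech)\ \le\ s(r)+\int_r^{\bar\theta}\big(s(\theta)-s(r)\big)\dd F(\theta)
\ =\ s(r)+\int_r^{\bar\theta}q\dd s\ \le\ s(r)+r\,\ell(r)\ \le\ w(r).
\]
The first inequality holds because $p\le s$ and $s$ is nondecreasing. The equality is
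integration by parts with $q(\bar\theta)=0$. The last inequality is \eqref{eq:ir} for
type $r$.
\end{proof}

\section{Pricing for Full Information}\label{apx:pricing}

We first recall the comparison between the monopoly revenue and the median, and include
its proof.

\begin{lemma}[e.g., \citealp{greenwald2017}]\label{lem:median}
If $F$ is regular, then $q(r)\ge1/2$.
\end{lemma}

\begin{proof}
The revenue curve $R(z)=z\cdot q^{-1}(z)$ on $[0,1]$ is nonnegative and has maximum $r$.
It is concave, since $R'(z)=\phi(q^{-1}(z))$ is nonincreasing. Thus
$R(z)\le R(z)+R(1-z)\le2R(1/2)=q^{-1}(1/2)$ for every $z$, so $r\le q^{-1}(1/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $w$ is nondecreasing, every type $\theta\ge r$ accepts the price $w(r)\ge0$. The
revenue is at least $q(r)\,w(r)$, which is at least $q(r)\cdot\OPT$ by
Lemma~\ref{lem:bound}. If $F$ is regular, then $q(r)\ge1/2$ by Lemma~\ref{lem:median}.
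\end{proof}

\subsection{Tightness}\label{apx:tight}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Theorem~\ref{thm:main} gives $q(r)\le\PP/\OPT\le1$, which settles the case
$r=\underline\theta$. Suppose that $r>\underline\theta$, and let $\theta^*$ maximize
$\theta q(\theta)$. Then $\theta^*\ge r$ and $r\,q(r)<r=\theta^*q(\theta^*)$. Since
$(\theta q(\theta))'=-f(\theta)\phi(\theta)$, the virtual value is negative somewhere
between $r$ and $\theta^*$. By regularity, $a\triangleq-\phi(r)>0$. The function
$(a+\theta)q(\theta)$ has derivative $f(\theta)(\phi(r)-\phi(\theta))$, so it is
maximized at $\theta=r$.

Fix $K>a/\theta^*$. Let the state consist of two independent fair bits, which the agent
must guess. She earns $2K\theta$ for guessing the first correctly and $2\theta$ for
guessing the second correctly. Her informative experiments are those equivalent to
observing the first bit, and each costs $a$ at every belief. Repeating one reveals
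nothing more, so Li's additional assumptions hold. The loss is $K+1$ with no information
and $1$ with the first bit, and hence
\[
w(\theta)=\min\{(K+1)\theta,\ a+\theta\}.
\]
Because $w(\theta)\le a+\theta$, we have
$\PP\le\max_{\theta\in\Theta}(a+\theta)q(\theta)=(a+r)q(r)$.

Now offer the first bit at price $a$ and both bits at price $a+\theta^*$. (This menu has
the form of Li's optimal mechanism.) The two entries give $s+\theta\ell$ the values
$a+\theta$ and $a+\theta^*$. So the types in $[a/K,\theta^*)$ buy the first entry, and
the types $\theta\ge\theta^*$ buy the second. Therefore
\[
\OPT\ \ge\ a\cdot\Pr[\theta\ge a/K]+\theta^*q(\theta^*).
\]
The right side tends to $a+r$ as $K\to\infty$, and thus $\PP/\OPT\to q(r)$.

For the last claim, take $q(\theta)=\frac{H-\theta}{H(1+\theta)}$ on $[0,H]$ with $H>1$.
This distribution is regular, since $\phi(\theta)=\frac{(1+\theta)^2}{1+H}-1$. Moreover,
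\[
1\ \ge\ r\ \ge\ \sqrt H\,q(\sqrt H)=\frac{\sqrt H-1}{\sqrt H+1}.
\]
As $H\to\infty$, we get $r\to1$ and $q(r)\to1/2$. Lemma~\ref{lem:median} gives the
matching lower bound.
\end{proof}

\end{document}
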